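# The norm resolvent limits of point interactions, and sharp rates at re-entrant corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posilicano proved that every self-adjoint Dirichlet Laplacian on a polygon with $n$ re-entrant corners is a norm resolvent limit of $n$ point interactions, in general non-local, whose centres tend non-tangentially to the corners. We determine all norm resolvent limits of point interactions on an arbitrary bounded open set in $\mathbb R^2$ or $\mathbb R^3$, with centres tending to an arbitrary compact set. We do the same for *local* point interactions and, in every dimension $d\ge2$, for smooth potentials. In particular, on a domain with connected complement, every real self-adjoint boundary condition with compact resolvent, however non-local, is produced by local interactions near the boundary. For polygons and exactly $n$ centres we find the exact rate of convergence and the exact approach region.

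## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded and open. Let $A=-\Delta$ on $D(A)=\{u\in H^1_0(\Omega):\Delta u\in L^2(\Omega)\}$. For self-adjoint operators in $L^2(\Omega)$ put
$$\mathsf d(H,H')=\|(H+i)^{-1}-(H'+i)^{-1}\|,$$
and write $H_n\to H$ if $\mathsf d(H_n,H)\to0$. An operator is *real* if it commutes with complex conjugation.

For $d\le3$, let $G$ be the Green function of $A$ and $G_y=G(\cdot,y)$. A *point interaction* with a finite set of centres $Y\subset\Omega$ is a self-adjoint extension of the restriction of $A$ to $\{u:u|_Y=0\}$. It acts by
$$u=u_0+\sum_{y\in Y}\xi_yG_y\ \longmapsto\ Au_0,\qquad u_0\in D(A).$$
It is *local* if its domain is given by conditions
$$\lim_{x\to y}\big(u(x)-\xi_yG_y(x)\big)=\alpha_y\xi_y,\qquad \alpha_y\in\mathbb R,\quad y\in Y.\tag{1}$$

### Previous results

Let $\Omega$ be a curvilinear polygon without cusps, with $n$ re-entrant corners near which its sides are straight. Birman and Skvortsov [1] showed that $S^\circ=-\Delta|_{H^2\cap H^1_0}$ has deficiency indices $(n,n)$. Posilicano [12, Theorem 3.6] proved that every self-adjoint extension of $S^\circ$ is a limit of point interactions with $n$ centres tending non-tangentially to these corners. His approximants are non-local in general, and no rate of resolvent convergence is stated. I know of no later strengthening of this theorem.

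The closest other results I know are these.

- Clouds of local point interactions approximate regular potentials: Figari, Holden and Teta [6], and recently Cafiero, Correggi and Fermi [2].
- Scaled potentials approximate one interior point interaction in a bounded $C^2$ domain of $\mathbb R^3$: Noja and Scandone [11]. Noja and Raso Stoia [10] study the spectrum of one centre approaching the boundary of an unbounded domain.
- Thin potentials with a zero-energy resonance produce local boundary or transmission conditions: Šeba [13], Golovaty and Hryniv [8], Golovaty [7].
- General couplings at a point of a line or a vertex of a graph can be built from simple ones: Cheon and Shigehara [4], Exner and Post [5].
- For $d\ge3$, Camar-Eddine and Seppecher [3] identified the Mosco closure of the diffusion functionals $\int\alpha|\nabla u|^2$ in terms of Dirichlet forms. I borrow their strategy of constructing one non-local interaction and generating the others from it.

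### The characterization

Let $K\subset\overline\Omega$ be compact and non-empty, and put $K_\epsilon=\{x\in\Omega:\operatorname{dist}(x,K)<\epsilon\}$. "Near $K$" means "on some $K_\epsilon$". Let $S_K$ be the restriction of $A$ to functions vanishing near $K$; it need not be densely defined. Let $\mathcal M_K$ be the set of real $\chi\in C^\infty(\Omega)$ with bounded derivatives of orders $0,1,2$ and with $\nabla\chi=0$ near $K$. Put
$$L_\chi u=-2\nabla\chi\cdot\nabla u-(\Delta\chi)u.$$

A self-adjoint extension $H$ of $S_K$ is **$K$-separated** if
$$\chi u\in D(H),\qquad H(\chi u)=\chi Hu+L_\chi u\qquad(u\in D(H),\ \chi\in\mathcal M_K).$$
Lemma 2 shows that this makes sense. The condition says that $H$ does not couple different connected pieces of a neighbourhood of $K$. It is automatic if all the sets $K_\epsilon$ are connected.

**Theorem A.** *Let $\Omega\subset\mathbb R^d$, $d\geq 2$, be any bounded open set, $K\subset\overline\Omega$ any non-empty compact set, and $H$ a self-adjoint operator in $L^2(\Omega)$.*

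1. *The following conditions (a) and (b) are equivalent. If $d\le3$, they are also equivalent to (c).*
   - *(a) $H$ is a real, $K$-separated extension of $S_K$ with compact resolvent.*
   - *(b) $A+V_n\to H$ for some real potentials $V_n\in C_c^\infty(K_{1/n})$.*
   - *(c) $H_n\to H$ for some local point interactions $H_n$ with centres in $K_{1/n}$.*
2. *If $d\le3$, then $H$ is a limit of arbitrary point interactions with centres in $K_{1/n}$ if and only if it extends $S_K$ and has compact resolvent.*

Part 1 is the main result; part 2 is much easier. Theorem A is qualitative: it gives no rate and no bound on the number of centres.

**Corollary.** *(Statements about point interactions assume $d\le3$.)*

1. *Suppose $\Omega$ and $\mathbb R^d\setminus\Omega$ are connected. The limits of local point interactions, or of smooth potentials, concentrating at $\partial\Omega$ are exactly the real self-adjoint extensions of $-\Delta|_{C_c^\infty(\Omega)}$ with compact resolvent.*
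2. *If $\Omega$ is connected, the closure of the local point interactions, and the closure of $\{A+V:V\in C_c^\infty(\Omega;\mathbb R)\}$, is the set of all real self-adjoint operators with compact resolvent.*
3. *Let $\Omega$ be a polygon as above, $\mathsf V$ its set of re-entrant vertices, and $H$ a self-adjoint extension of $S^\circ$. Then $H$ is a limit of local point interactions with centres tending to $\mathsf V$ if and only if it is real and $\mathsf V$-separated. If $H$ is not $\mathsf V$-separated, the number of centres tends to infinity in every approximation of $H$ by local point interactions.*

For example, by part 1 of the Corollary, the *periodic* Laplacian on a cube is a limit of *Dirichlet* Schrödinger operators whose potentials are supported in a shrinking boundary layer.

### The sharp form of Posilicano's theorem

Let $\Omega$ be a polygon as above. At the $k$-th re-entrant vertex, of angle $\omega_k\in(\pi,2\pi)$, use polar coordinates with $0<\theta<\omega_k$, and put $\beta_k=\pi/\omega_k$. Let $s_k$ be $\pi^{-1/2}r^{\beta_k}\sin\beta_k\theta$ times a radial cutoff equal to $1$ near the vertex, with the supports of the $s_k$ disjoint. We use two known facts.

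First ([9]; [12, Theorem 2.4, Lemma 2.5]), each $u\in D(A)$ has a unique decomposition
$$u=u_\circ+\sum_k(\tau u)_ks_k,\qquad u_\circ\in H^2\cap H^1_0,\qquad \|u_\circ\|_{H^2}+|\tau u|\le C\|Au\|.\tag{2}$$

Second [12, Theorem 4.1], let $\tau':D(A)\to\mathbb C^n$ be bounded and onto, with kernel dense in $L^2$. The self-adjoint extensions $H(\tau',\Pi,\Theta)$ of $A|_{\ker\tau'}$ are parametrized by orthogonal projections $\Pi$ in $\mathbb C^n$ and Hermitian operators $\Theta$ on $\operatorname{ran}\Pi$. With $\mathcal G_z=(\tau'(A+\bar z)^{-1})^*$,
$$(H(\tau',\Pi,\Theta)+i)^{-1}=(A+i)^{-1}+\mathcal G_i\Pi\,(\Theta+i\Pi\mathcal G_0^*\mathcal G_i\Pi)^{-1}\,\Pi\tau'(A+i)^{-1}.\tag{3}$$

Let $Y=\{y_1,\dots,y_n\}$, where $y_k$ has coordinates $(r_k,\theta_k)$ at the $k$-th vertex. Define
$$(\tau_Yu)_k=\frac{u(y_k)}{s_k(y_k)},\qquad \varepsilon_k=r_k^{1-\beta_k}\sqrt{1+|\log\sin\beta_k\theta_k|}.$$

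**Theorem B.** *Let $H=H(\tau,\Pi,\Theta)$, $\Pi\ne0$, be any self-adjoint extension of $S^\circ$ other than $A$. Put $\varepsilon(Y)=\min\{1,\max_{k:\,\Pi e_k\ne0}\varepsilon_k\}$. There are $r_0,c,C>0$ such that, whenever all $r_k<r_0$,*
$$c\,\varepsilon(Y)\le\inf_{H'}\mathsf d(H',H)\le\mathsf d\big(H(\tau_Y,\Pi,\Theta),H\big)\le C\,\varepsilon(Y).$$
*The infimum is over all point interactions with centres $Y$. The upper bound also holds for the approximants of [12].*

So approximation along a sequence $Y_N$ is possible if and only if $\varepsilon(Y_N)\to0$. For non-tangential approach the exact rate is $\max_{\Pi e_k\ne0}r_k^{1-\beta_k}$. Exponentially tangential approach, $\theta_k=\exp(-r_k^{-a})$, works at a corner with $\Pi e_k\neq0$ exactly when $a<2(1-\beta_k)$.

## 2. Preliminaries

We write $\Gamma(H)\subset L^2\oplus L^2$ for the graph of $H$. Inner products are antilinear in the first argument. Recall that norm convergence of resolvents at one common point of the resolvent sets implies $H_n\to H$.

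**Lemma 1.** *Let $H_n,H$ be self-adjoint, and let $H$ have compact resolvent. Then $H_n\to H$ if and only if the following holds. Whenever $(u_n,f_n)\in\Gamma(H_n)$ converges weakly to $(u,f)$ along a subsequence, $u_n\to u$ in norm along that subsequence and $(u,f)\in\Gamma(H)$.*

*Proof.* Put $R_n=(H_n+i)^{-1}$ and $R=(H+i)^{-1}$. If $R_n\to R$ in norm, then $u_n=R_n(f_n+iu_n)\to R(f+iu)$, since $R$ is compact. Conversely, assume the condition and let $\|h_n\|\le1$. Every subsequence has a further subsequence along which $h_n\rightharpoonup h$ and $R_nh_n$ converges weakly. The condition gives $R_nh_n\to Rh$, and also $Rh_n\to Rh$. Hence $(R_n-R)h_n\to0$. ∎

Two consequences follow at once, for bounded self-adjoint $W,W_n$ and for $H$ with compact resolvent:
$$H_n\to H\ \Longrightarrow\ H_n+W\to H+W,\tag{4}$$
$$W_n\to W\text{ in the weak operator topology}\ \Longrightarrow\ A+W_n\to A+W.\tag{5}$$

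On $L^2\oplus L^2$ put $\omega((u,f),(v,g))=\langle f,v\rangle-\langle u,g\rangle$, and let $\Gamma^\omega$ be the $\omega$-annihilator of a subspace $\Gamma$. An operator is self-adjoint exactly when its graph satisfies $\Gamma^\omega=\Gamma$. For compact $F\subset\overline\Omega$ put $\Sigma_F=\Gamma(S_F)^\omega$. This closed subspace contains the graph of every self-adjoint extension of $S_F$.

**Lemma 2.** *For $\chi\in\mathcal M_F$, the formula $\hat\chi(u,f)=(\chi u,\chi f+L_\chi u)$ defines a bounded operator on $\Sigma_F$. It preserves $\Gamma(A)$ and $\Gamma(S_F)$, and*
$$\widehat{\chi\chi'}=\hat\chi\hat\chi',\qquad\omega(\hat\chi p,p')=\omega(p,\hat\chi p').$$
*If $\chi$ vanishes near $F$, then $\hat\chi\Sigma_F\subset\Gamma(S_F)$.*

*Proof.* For $v\in D(A)$ we have $\chi v\in D(A)$ and $A(\chi v)=\chi Av+L_\chi v$. So $\Gamma(A)$ and $\Gamma(S_F)$ are preserved.

Let $(u,f)\in\Sigma_F$, and let $\eta\in\mathcal M_F$ vanish near $F$. For $v\in D(A)$ we have $\eta v\in D(S_F)$, so
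$$|\langle\eta u,Av\rangle|=|\langle f,\eta v\rangle-\langle u,L_\eta v\rangle|\le C(\|u\|+\|f\|)\,\|A^{1/2}v\|.$$
Thus $\eta u\in D(A^{1/2})=H^1_0$, with norm at most $C(\|u\|+\|f\|)$. Taking $\eta=1$ on a neighbourhood of $\operatorname{supp}\nabla\chi$ shows that $L_\chi u$ is defined and that $\hat\chi$ is bounded. Since $-\Delta u=f$ in $\Omega\setminus F$, we also get $\hat\eta(u,f)\in\Gamma(S_F)$.

The identity $\langle L_\chi u,v\rangle=-\langle u,L_\chi v\rangle$ holds on $C_c^\infty(\Omega)$, hence on $H^1_0$. Replacing $u,v$ by $\eta u,\eta v$ extends it to first components of elements of $\Sigma_F$. This is the asserted symmetry for $\omega$. Together with $\hat\chi\Gamma(S_F)\subset\Gamma(S_F)$, it gives $\hat\chi\Sigma_F\subset\Sigma_F$. Multiplicativity is the Leibniz rule. ∎

## 3. A thin layer with a non-local limit

We place a thin, deep well along a sphere. A zero-energy resonance makes the well transparent, but it still guides modes of high angular momentum. We tune one eigenspace of guided modes close to resonance and couple it to the ambient field by a second potential. The large spectral gaps of the sphere keep the other guided modes away.

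### The transverse profile

On $\mathbb R$ let $Q=-\pi^2 1_{(-1,1)}$ and $T=-d^2/dy^2+Q$, with form $\mathcal E(v)=\int(|v'|^2+Q|v|^2)$. The $C^1$ function
$$\phi(y)=-\cos\pi y\quad(|y|\le1),\qquad\phi(y)=1\quad(|y|\ge1)$$
solves $T\phi=0$.

The negative eigenvalues $-\nu^2$ of $T$ are given by $k^2+\nu^2=\pi^2$ together with $k\tan k=\nu$ or $-k\cot k=\nu$. The first equation has one solution, with $k<\pi/2$. The second has one solution. It satisfies $k=\pi\sin k$ and lies in $(\pi/2,3\pi/4)$. So there are exactly two negative eigenvalues $-\nu_1^2,-\nu_2^2$, and
$$\pi/2<\nu_1<\nu_2<\pi,\qquad \rho:=\nu_2/\nu_1\in(1,2).$$

Let $\psi_1,\psi_2$ be real normalized eigenfunctions. On $(1,2)$, $\psi_j$ is a non-zero multiple of $e^{-\nu_jy}$. There $\psi_1$ is not in the span of $\psi_2$ and the products $\psi_i\psi_j$. Hence we can fix a bounded real $w$, supported in $[1,2]$, with
$$\int w\psi_1=1,\qquad\int w\psi_2=0,\qquad\int w\psi_i\psi_j=0\quad(i,j=1,2).\tag{6}$$

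**Lemma 3.** *There is $c>0$ such that, if $v\in H^1(\mathbb R)$ is orthogonal to $\psi_1,\psi_2$, then $g=v+v(0)(\phi-1)$ satisfies $\mathcal E(v)\ge c\|g'\|^2$.*

*Proof.* Let $\mathcal D=\{r\in H^1_{\rm loc}:r'\in L^2\}$, with squared norm $\|r'\|^2+|r(0)|^2$. The form $\mathcal E$ and the functionals $\int r\psi_j$ are continuous on $\mathcal D$, and $H^1(\mathbb R)$ is dense in $\mathcal D$. Hence $\mathcal E\ge0$ on $\mathcal D_0=\{r\in\mathcal D:\int r\psi_1=\int r\psi_2=0\}$. On $\mathcal D$ we have $\mathcal E(\phi,\cdot)=0$ and $\mathcal E(\psi_j,r)=-\nu_j^2\int\psi_jr$. In particular $\phi\in\mathcal D_0$.

Suppose $r\in\mathcal D_0$ and $\mathcal E(r)=0$. By Cauchy–Schwarz, $\mathcal E(\cdot,r)$ vanishes on $\mathcal D_0$. It also vanishes on $\psi_1,\psi_2$, so $Tr=0$. As $r'\in L^2$, $r$ is constant on $(1,\infty)$ and is therefore a multiple of $\phi$.

Since $\phi(0)=-1$, the form $\mathcal E$ is positive definite on $\{r\in\mathcal D_0:r(0)=0\}$. There it is a compact perturbation of the squared norm, so it is coercive. Apply this to $r=v+v(0)\phi$, for which $\mathcal E(r)=\mathcal E(v)$ and $r'=g'$. ∎

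### The angular data

Let $\mathbb S$ be the unit sphere of $\mathbb R^d$ and $\Lambda=(-\Delta_{\mathbb S}+(d-2)^2/4)^{1/2}$. Its eigenvalues are $\lambda_\ell=\ell+(d-2)/2$. Let $\mathsf P_\ell$ be the projection onto the spherical harmonics of degree $\ell$.

For every $\ell$ there is a real spherical harmonic $Y_\ell\neq0$ of degree $\ell$ with
$$\|Y_\ell\|_1\ge(2|\mathbb S|/\pi)^{1/2}\|Y_\ell\|_2.$$
Indeed, let $Y$ have independent standard Gaussian coefficients in a real orthonormal basis of $N$ harmonics. By the addition theorem $Y(\theta)$ has variance $N/|\mathbb S|$. Hence $\mathbb E\|Y\|_1=(2N|\mathbb S|/\pi)^{1/2}$, while $\mathbb E\|Y\|_2\le N^{1/2}$.

Put $b_\ell=\operatorname{sign}Y_\ell$, regarded also as a multiplication operator. The operators $b_\ell\mathsf P_\ell b_\ell$ are real non-negative contractions, and
$$\langle1,b_\ell\mathsf P_\ell b_\ell1\rangle=\|\mathsf P_\ell b_\ell\|^2\ge2|\mathbb S|/\pi.$$
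Let $(\mathsf Ju)(\theta)=u(-\theta)$. Both $b_\ell$ and the harmonics of degree $\ell$ have parity $(-1)^\ell$, so $b_\ell\mathsf P_\ell b_\ell\mathsf J=b_\ell\mathsf P_\ell b_\ell$.

Since $\rho\lambda_{\ell+1}-\rho\lambda_\ell=\rho\notin\mathbb Z$, there are $c_0>0$ and an infinite set $\mathcal N$ such that $|\rho\lambda_\ell-\lambda_m|\ge c_0$ for all $\ell\in\mathcal N$ and all $m$. Passing to an infinite subset, we may assume that $b_\ell\mathsf P_\ell b_\ell$ converges weakly along $\mathcal N$ to an operator $B$. Then
$$B\text{ is real},\qquad B\ge0,\qquad B\ne0,\qquad B\mathsf J=B.\tag{7}$$
The last two properties force $B$ to be non-local. Nothing else about $B$ will be needed.

Fix $\sigma\in\{1,-1\}$. For large $\ell\in\mathcal N$ put $E=\ell^{1/2}$, and define $\kappa>0$ by $\nu_1^2\kappa^2=\lambda_\ell^2+\sigma E$. Let $D_j=\Lambda^2-\nu_j^2\kappa^2$. Then $D_1=-\sigma E$ on $\operatorname{ran}\mathsf P_\ell$. All other eigenvalues of $D_1$ have modulus at least $c\ell$. So do all eigenvalues of $D_2$, because $\nu_2\kappa=\rho\lambda_\ell+o(1)$. Therefore
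$$\|ED_1^{-1}+\sigma\mathsf P_\ell\|\to0,\qquad\|ED_2^{-1}\|\to0,\qquad E/\kappa\to0.\tag{8}$$

### The layer on a cylinder

On $X=\mathbb R\times\mathbb S$ let $A_0=-\partial_t^2+\Lambda^2$. For real $a\in C(\mathbb S)$ put $m_\ell=ab_\ell$ and define the bounded potential
$$q_\ell^a(t,\theta)=\kappa^2Q(\kappa t)+w_\ell(t,\theta),\qquad w_\ell(t,\theta)=(E\kappa)^{1/2}w(\kappa t)\,m_\ell(\theta).$$

**Proposition 4.** *Let $u_\ell\in H^2(X)$ be supported in a fixed compact set. Suppose that $u_\ell\rightharpoonup u$ and $f_\ell:=(A_0+q^a_\ell)u_\ell\rightharpoonup f$ in $L^2(X)$ along a subsequence of $\mathcal N$. Then $u_\ell\to u$ in norm, $u\in H^1(X)$, and for all $\eta\in H^1(X)$,*
$$\langle\partial_t\eta,\partial_tu\rangle+\langle\Lambda\eta,\Lambda u\rangle+\sigma\langle a\eta(0),B\,au(0)\rangle_{L^2(\mathbb S)}=\langle\eta,f\rangle.\tag{9}$$

*Proof.* We view functions on $X$ as $L^2(\mathbb S)$-valued functions of $t$. Put $\psi_{j,\kappa}(t)=\kappa^{1/2}\psi_j(\kappa t)$ and decompose orthogonally:
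$$u_\ell=v_\ell+\sum_{j=1}^2\psi_{j,\kappa}\,\xi_j,\qquad\xi_j=\int\psi_{j,\kappa}(t)u_\ell(t)\,dt.$$
Define
$$g_\ell(t)=v_\ell(t)+(\phi(\kappa t)-1)v_\ell(0),\qquad z_j=\int w(y)\psi_j(y)v_\ell(y/\kappa)\,dy,\qquad M=\sup_{t\ge1/\kappa}\|v_\ell(t)\|.$$
Since $g_\ell=v_\ell$ for $|t|\ge1/\kappa$,
$$\|z_j\|\le CM,\qquad M^2\le2\|v_\ell\|\,\|\partial_tg_\ell\|\le C\|\partial_tg_\ell\|.\tag{10}$$

*Step 1: the guided modes.* Integrate the equation against $\psi_{j,\kappa}$ in $t$. By the last condition in (6),
$$D_j\xi_j+E^{1/2}m_\ell z_j=\int\psi_{j,\kappa}f_\ell\,dt.$$
The right side is bounded in $L^2(\mathbb S)$, so (8) gives
$$E^{1/2}\xi_j=-ED_j^{-1}m_\ell z_j+O(E^{-1/2}),\qquad\|E^{1/2}\xi_j\|\le C(1+M).\tag{11}$$

*Step 2: the energy bound.* Pairing the equation with $v_\ell$ gives
$$\int_X\big(|\partial_tv_\ell|^2+\kappa^2Q(\kappa t)|v_\ell|^2\big)+\|\Lambda v_\ell\|^2=\langle v_\ell,f_\ell\rangle-\langle v_\ell,w_\ell v_\ell\rangle-\sum_j\langle m_\ell z_j,E^{1/2}\xi_j\rangle.$$
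Here $|\langle v_\ell,w_\ell v_\ell\rangle|\le C(E/\kappa)^{1/2}M^2$. Apply Lemma 3, rescaled, for almost every $\theta$, and use (10) and (11). We get
$$c\|\partial_tg_\ell\|^2+\|\Lambda v_\ell\|^2\le C(1+M^2)\le C(1+\|\partial_tg_\ell\|).$$
So $\|\partial_tg_\ell\|$, $\|\Lambda v_\ell\|$ and $M$ are bounded. By (11), $\xi_j\to0$.

*Step 3: compactness.* The maps $g_\ell:\mathbb R\to L^2(\mathbb S)$ are uniformly $\frac12$-Hölder, and $\|g_\ell(1/\kappa)\|\le M$. Hence $v_\ell(0)=-g_\ell(0)$ is bounded. It follows that $g_\ell-v_\ell\to0$ and $g_\ell-u_\ell\to0$ in $L^2(X)$. The bounds on $\partial_tg_\ell$ and $\Lambda v_\ell$ now give $u\in H^1(X)$.

For fixed $\delta>0$, the $g_\ell$ are eventually bounded in $H^1(\{\delta<|t|<1/\delta\})$. By Rellich's theorem they converge to $u$ in $L^2$ on this set. By equicontinuity, $g_\ell(t)\to u(t)$ in $L^2(\mathbb S)$ locally uniformly in $t\in\mathbb R$. Since the $u_\ell$ have a common compact support, $u_\ell\to u$ in norm. Moreover $z_1\to u(0)$ by (6). Thus (8) and (11) yield
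$$E^{1/2}\xi_1=\sigma\mathsf P_\ell\,m_\ell u(0)+o(1)\quad\text{in }L^2(\mathbb S).\tag{12}$$

*Step 4: the limit equation.* Let $\eta\in C_c^\infty(X)$ be independent of $t$ near $t=0$. Such functions are dense in $H^1(X)$. For large $\ell$, the equation $T\phi=0$ gives
$$(A_0+q_\ell^a)\big(\phi(\kappa t)\eta\big)=\phi(\kappa t)A_0\eta+w_\ell\eta.$$
Hence, using (6),
$$\langle\phi(\kappa t)\eta,f_\ell\rangle=\langle\phi(\kappa t)A_0\eta,u_\ell\rangle+\langle w_\ell\eta,v_\ell\rangle+\langle m_\ell\eta(0),E^{1/2}\xi_1\rangle.$$
The middle term on the right is $O((E/\kappa)^{1/2})$. By (12), the last term tends to $\sigma\langle a\eta(0),B\,au(0)\rangle$. Since $\phi(\kappa t)\to1$ boundedly for $t\neq0$, (9) follows. ∎

## 4. Potentials generate all real finite-rank perturbations

For open $U\subset\Omega$, let $\mathcal C(U)$ be the $\mathsf d$-closure of $\{A+V:V\in C_c^\infty(U;\mathbb R)\}$. By (5) and mollification, it contains $A+V$ for every bounded real $V$ with compact support in $U$. Put
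$$\mathcal L(U)=\{W\text{ bounded and self-adjoint}:\ A+tW\in\mathcal C(U)\text{ for all }t\in\mathbb R\}.$$

This is a real vector space. Indeed, let $W,W'\in\mathcal L(U)$ and $A+V_n\to A+tW$. By (4), the operators $A+tW'+V_n$ belong to $\mathcal C(U)$ and converge to $A+t(W+W')$. By (5), $\mathcal L(U)$ is also closed under weak limits of sequences.

Let $\mathbf B$ be the bounded operator on $L^2(\mathbb R^d)$ that applies $B$ in the angular variable: $(\mathbf Bu)(r\,\cdot)=B(u(r\,\cdot))$. It commutes with dilations.

**Lemma 5.** *If $\{|x|<R\}\subset U$ and $a\in C_c^\infty(\{0<|x|<R\})$ is real, then $a\mathbf Ba\in\mathcal L(U)$.*

*Proof.* Fix $\sigma=\pm1$, radii $0<r_1<\dots<r_m<R$, and real $a_j\in C(\mathbb S)$. Let $H$ be the operator of the form $\|\nabla u\|^2+\mathfrak b(u)$ on $H_0^1(\Omega)$, where
$$\mathfrak b(u)=\sigma\sum_jr_j^{d-2}\langle a_ju(r_j\cdot),B\,a_ju(r_j\cdot)\rangle.$$
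By the trace inequality this form is closed and semibounded, and $H$ has compact resolvent. Put
$$V_\ell(r\theta)=r^{-2}\sum_jq_\ell^{a_j}(\log(r/r_j),\theta).$$
We show that $A+V_\ell\to H$, using Lemma 1.

Choose radial $\zeta_j\in C_c^\infty(\{0<|x|<R\})$ with disjoint supports and with $\zeta_j=1$ near $\{|x|=r_j\}$. Put $\zeta_0=1-\sum_{j\geq1}\zeta_j$. Let $p_\ell\in\Gamma(A+V_\ell)$ converge weakly to $p=(u,f)$. Apply Lemma 2 with $F$ a union of thin closed shells around the spheres. It gives $\hat\zeta_jp_\ell\rightharpoonup\hat\zeta_jp$, and $\hat\zeta_jp_\ell\in\Gamma(A+V_\ell)$.

For $j\ge1$ substitute
$$t=\log(r/r_j),\qquad\tilde u=r^{(d-2)/2}u,\qquad\tilde f=r^{(d+2)/2}f.$$
On $\operatorname{supp}\zeta_j$, for large $\ell$, this turns $(-\Delta+V_\ell)u=f$ into $(A_0+q_\ell^{a_j})\tilde u=\tilde f$. It turns the weak equation for $H$ into (9). By Proposition 4, the first component of $\hat\zeta_jp_\ell$ converges in norm, and $\hat\zeta_jp\in\Gamma(H)$.

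The same conclusions hold for $j=0$, because $\hat\zeta_0p_\ell$ lies in $\Gamma(A)$ and vanishes on a fixed neighbourhood of the spheres. Summing over $j$ gives $A+V_\ell\to H$. Thus $H\in\mathcal C(U)$.

Now take $h=R/(m+1)$, $r_j=jh$ and $a_j=(hr_j)^{1/2}a(r_j\cdot)$. Then $\mathfrak b(u)$ is a Riemann sum for
$$\sigma\langle u,a\mathbf Bau\rangle=\sigma\int_0^R\langle(au)(r\cdot),B(au)(r\cdot)\rangle\,r^{d-1}dr.$$
The integrand has total variation at most $C\|u\|_{H^1}^2$, so the error is at most $Ch\|u\|^2_{H^1}$. As $m\to\infty$ the forms therefore converge in norm as maps $H^1_0\to H^{-1}$. After adding a large constant, so do their inverses. Hence $A+\sigma a\mathbf Ba\in\mathcal C(U)$. Replacing $a$ by $|t|^{1/2}a$ finishes the proof. ∎

For real $f,h\in L^2$, let $f\odot h$ be the operator with kernel $\frac12(f(x)h(x')+h(x)f(x'))$.

**Lemma 6.** *Every $x_0\in U$ is the centre of a ball $D\subset U$ such that $f\odot h\in\mathcal L(U)$ for all real $f,h\in L^2(D)$.*

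*Proof.* Write $\check p(x)=p(-x)$. The real functions $p\in C_c^\infty(\{0<|x|<1\})$ with $\operatorname{supp}p\cap\operatorname{supp}\check p=\emptyset$ span a dense subspace of $L^2(\{|x|<1\})$. By (7), one of them satisfies
$$\mu:=\langle p,\mathbf B\check p\rangle=\langle p,\mathbf Bp\rangle>0.$$
Let $k$ be the Schwartz kernel of the operator $p\mathbf B\check p$. It is a distribution with compact support in $\{c<|x-x'|<2\}$ for some $c\in(0,1)$, and $k(1)=\mu$.

Let $\gamma x=y+sOx$ be a similarity, with $s>0$ and $O\in O(d)$, and put $C_\gamma u=u\circ\gamma$. Suppose $\gamma$ maps the unit ball into $U$. Lemma 5, in translated and rotated coordinates, gives $C_\gamma^*a\mathbf BaC_\gamma\in\mathcal L(U)$ for real $a\in C_c^\infty(\{0<|x|<1\})$. Polarize in $a$, using the functions $p\,(f\circ\gamma)$ and $\check p\,(h\circ\gamma)$ with $f,h$ real and smooth. This gives
$$Z_\gamma+Z_\gamma^*\in\mathcal L(U),\qquad Z_\gamma:=f\,C_\gamma^*\,p\mathbf B\check p\,C_\gamma\,h.\tag{13}$$

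Choose $s_1$ so that the ball of radius $3s_1$ about $x_0$ lies in $U$. Let $D$ be the concentric ball of radius $cs_1/2$. Take real $f,h\in C_c^\infty(D)$ with disjoint supports, and choose $s_0\in(0,s_1)$ so that the supports are at distance at least $2s_0$.

If $s\le s_1$, then either $Z_\gamma=0$, or $|y-x_0|<2s_1$ and (13) applies. Put
$$Z=\int_{s_0}^{s_1}\int_{O(d)}\int_{\mathbb R^d}Z_\gamma\,dy\,dO\,\frac{ds}s,$$
where $dO$ is normalized Haar measure. The integrand is weakly continuous and compactly supported. So $Z$ is a weak limit of Riemann sums, and $Z+Z^*\in\mathcal L(U)$.

To compute $Z$, take smooth $u,v$ and put $\Phi(z,z')=\overline{(fu)(z)}\,(hv)(z')$. Then $\langle u,Z_\gamma v\rangle$ is the value of $k$ on the function $(x,x')\mapsto\Phi(\gamma x,\gamma x')$. Polar coordinates in $z'-z$ give
$$\iiint\Phi(\gamma x,\gamma x')\,dy\,dO\,\frac{ds}s=\frac1{|\mathbb S|}\iint_{s_0|x-x'|<|z-z'|<s_1|x-x'|}\frac{\Phi(z,z')}{|z-z'|^d}\,dz\,dz'.$$
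On $\operatorname{supp}\Phi$ we have $2s_0\le|z-z'|\le cs_1$. So for $c<|x-x'|<2$ the restriction on $|z-z'|$ is vacuous, and the right side does not depend on $(x,x')$. Hence $Z$ has the kernel
$$\mu|\mathbb S|^{-1}f(z)\,|z-z'|^{-d}\,h(z').$$

A real symmetric kernel in $L^2(D\times D)$ that is orthogonal to the kernels of all these operators $Z+Z^*$ vanishes almost everywhere off the diagonal, so it is zero. Thus these kernels span a dense subspace of the real symmetric kernels in $L^2(D\times D)$. Since $\mathcal L(U)$ is closed, it contains the operators of all such kernels. ∎

**Proposition 7.** *If $U$ is connected, then $\mathcal L(U)$ contains every real self-adjoint finite-rank operator with range in $L^2(U)$.*

*Proof.* We first prove the following claim.

*Let $D\subset U$ be a ball and let $f\in L^2(U)$ be real. If $e\odot e$ and $e\odot f$ belong to $\mathcal L(U)$ for all real $e\in L^2(D)$, then $f\odot f\in\mathcal L(U)$.*

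Fix $t\ne0$. Put $H=A+t\,f\odot f$ and $R=(H+\lambda)^{-1}$, with $\lambda$ so large that $R>0$. For real $e\in L^2(D)\setminus\{0\}$ and $g=f+Me$, the operator
$$H-t\,g\odot g=A-t(2M\,e\odot f+M^2e\odot e)$$
belongs to $\mathcal C(U)$. For large $M$,
$$(H-t\,g\odot g+\lambda)^{-1}-R=\frac{Rg\odot Rg}{t^{-1}-\langle g,Rg\rangle}.$$
As $M\to\infty$, the norm of the right side tends to $\|Re\|^2/\langle e,Re\rangle$. We may choose $e$ orthogonal to the first $N$ real eigenfunctions of the compact operator $R$. The ratio is then at most the $(N+1)$-st eigenvalue of $R$, which is arbitrarily small. So $H\in\mathcal C(U)$, and the claim holds.

Write $x\sim x'$ if there are open balls $D\ni x$ and $D'\ni x'$ in $U$ such that $f\odot h\in\mathcal L(U)$ for all real $f\in L^2(D)$ and $h\in L^2(D')$. This relation is symmetric and open, and it is reflexive by Lemma 6.

It is also transitive. Suppose $x\sim z\sim x'$, and let $f,h$ be supported near $x,x'$ respectively. Apply the claim to $f\pm h$ with a small ball about $z$, and use
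$$4f\odot h=(f+h)\odot(f+h)-(f-h)\odot(f-h).$$

Since $U$ is connected, all its points are equivalent. A sufficiently fine partition of unity gives $f\odot f\in\mathcal L(U)$ for real $f\in C_c^\infty(U)$. Density and linearity finish the proof. ∎

## 5. Proof of Theorem A and the Corollary

### Two approximation lemmas

**Lemma 8.** *Let $U\subset\Omega$ be open. Let $H$ be self-adjoint with compact resolvent, and suppose that $H$ extends the restriction of $A$ to functions vanishing on $U$.*

1. *If $H$ is real, then $A+W_n\to H$ for some real self-adjoint finite-rank $W_n$ with range in $L^2(U)$.*
2. *If $d\le3$, then $H$ is a limit of point interactions with centres in $U$.*

*Proof.* Take a real $\lambda$ in the resolvent sets of both $A$ and $H$. Put $R=(A-\lambda)^{-1}$ and $Z=(H-\lambda)^{-1}-R$. Then $Z$ is compact and self-adjoint. It vanishes on $N=\{h:Rh=0\text{ on }U\}$, so its eigenvectors with non-zero eigenvalue lie in $N^\perp$.

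(1) The space $N^\perp$ is the closure of $RL^2(U)$. Truncate the spectral expansion of $Z$ and approximate its real eigenvectors. This gives $RF_nR\to Z$ in norm, with $F_n$ real, self-adjoint, of finite rank and with range in $L^2(U)$. After multiplying $F_n$ by a real number close to $1$, we may assume that $1+RF_n$ is invertible. The operator
$$W_n=-F_n(1+RF_n)^{-1}=-(1+F_nR)^{-1}F_n$$
has the required form, and $(A+W_n-\lambda)^{-1}=R+RF_nR\to(H-\lambda)^{-1}$.

(2) Define $R_y\in L^2$ by $\langle R_y,h\rangle=(Rh)(y)$. The span of $\{R_y:y\in U\}$ is dense in $N^\perp$. So $(H-\lambda)^{-1}$ is a norm limit of self-adjoint operators
$$R'=R+\sum_{y,y'\in Y}c_{yy'}\langle R_{y'},\cdot\rangle R_y,\qquad Y\subset U\text{ finite}.$$
A non-trivial combination of the $R_y$ is unbounded near some centre, so it is not in $D(A)$. Hence $R'$ is injective. The operator $\lambda+(R')^{-1}$ is self-adjoint and agrees with $A$ on functions vanishing on $Y$. It is therefore a point interaction. ∎

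The next lemma is a version of the known homogenization results [2, 6]. We prove it because we need arbitrary domains and potentials of both signs.

**Lemma 9.** *Let $d\le3$ and $V\in C_c^\infty(U;\mathbb R)$. Then $A+V$ is a limit of local point interactions with centres in $U$.*

*Proof.* Let $F\subset U$ be a finite union of closed dyadic cubes containing $\operatorname{supp}V$. Let $J=A^{-1}|_{L^2(F)}$ and $\mathsf G=1_FJ$. Since $\mathsf G$ is compact, $1+sV\mathsf G$ is invertible for all $s$ outside a discrete set. By (5), we may therefore assume that $1+V\mathsf G$ is invertible.

Divide $F$ into dyadic cubes of side $h$, and let $\pi_hx$ be the centre of the cube containing $x$. Put $V_h=V\circ\pi_h$. Let $J_h:L^2(F)\to L^2(\Omega)$ have kernel $G(x,\pi_hx')$. Let $\mathsf G_h$ on $L^2(F)$ have kernel $G(\pi_hx,\pi_hx')$ when $\pi_hx\ne\pi_hx'$, and $0$ otherwise.

The map $y\mapsto G_y\in L^2$ is continuous, so $J_h\to J$ in Hilbert–Schmidt norm. The function $G$ is continuous off the diagonal and satisfies $0\le G(x,x')\le C|x-x'|^{-(d-1)/2}$. For points in distinct cubes, $|x-x'|\le(1+\sqrt d)|\pi_hx-\pi_hx'|$. By dominated convergence, $\mathsf G_h\to\mathsf G$ in Hilbert–Schmidt norm.

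Let $H_h$ be the local point interaction at the cube centres $y$ with $V(y)\ne0$, with $\alpha_y=-1/(h^dV(y))$. Let $\varrho$ be the step function equal to $h^{-d}\xi_y$ on the cube of such a centre $y$, and to $0$ on the other cubes. By (1), the equation $H_hu=f$ is equivalent to
$$u=A^{-1}f+J_h\varrho,\qquad\varrho=-V_h(J_h^*f+\mathsf G_h\varrho).$$
Hence, as $h\to0$,
$$H_h^{-1}=A^{-1}-J_h(1+V_h\mathsf G_h)^{-1}V_hJ_h^*\ \longrightarrow\ A^{-1}-J(1+V\mathsf G)^{-1}VJ^*=(A+V)^{-1}$$
in norm. ∎

Lemma 9 and a diagonal argument give (b)⇒(c). Lemma 8(2) with $U=K_{1/n}$ gives sufficiency in part 2 of Theorem A.

### Necessity

Let $H_n\to H$, where the $H_n$ are Schrödinger operators or point interactions as in the theorem. Each $H_n$ has compact resolvent, so $H$ does. Also, $\Gamma(H)$ is the set of norm limits of sequences $p_n\in\Gamma(H_n)$. Each element of $\Gamma(S_K)$ lies in $\Gamma(H_n)$ for large $n$, so $H$ extends $S_K$. This completes part 2.

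In cases (b) and (c) the $H_n$ are real, so $H$ is real. Let $\chi\in\mathcal M_K$, and choose $\delta>0$ so that $\chi\in\mathcal M_F$ for $F=\overline{K_\delta}$. For large $n$ we have $\Gamma(H_n)\subset\Sigma_F$ and $\hat\chi\Gamma(H_n)\subset\Gamma(H_n)$.

The last inclusion is clear for potentials. For a local point interaction, Lemma 2 applied to the set $\{y\}$ gives $(\hat\chi-\chi(y))(G_y,0)\in\Gamma(A)$. So $\hat\chi$ multiplies each charge $\xi_y$ by $\chi(y)$. It preserves (1) because $\chi$ is constant near $y$.

Since $\hat\chi$ is bounded on $\Sigma_F$, we get $\hat\chi\Gamma(H)\subset\Gamma(H)$. Thus (b)⇒(a) and (c)⇒(a).

### Proof of (a)⇒(b)

Let $H$ satisfy (a) and fix $\epsilon>0$. We must show that $H\in\mathcal C(K_\epsilon)$. If $K_\epsilon$ is connected, this follows from Lemma 8(1) and Proposition 7. In general we treat the components separately.

Put $\delta=\epsilon/3$. Choose a real $\zeta\in C_c^\infty(\{x\in\mathbb R^d:\operatorname{dist}(x,K)<\epsilon\})$ with $\zeta=1$ on $K_{2\delta}$. If $O$ is a union of components of $K_\epsilon$, then $\chi_O=\zeta1_O\in\mathcal M_K$. Write $P_O=\hat\chi_O$.

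*Step 1: an operator that equals $H$ in $O$ and $A$ elsewhere.* With $P=P_O$, define
$$\Gamma_O=\{p\in\Sigma_K:\ Pp\in\Gamma(H),\ (1-P)p\in\Gamma(A)\}.$$
The function $\chi_O(1-\chi_O)$ vanishes near $K$. By Lemma 2,
$$P(1-P)\Sigma_K\subset\Gamma(S_K).\tag{14}$$
For $p,p'\in\Gamma_O$ it follows that
$$\omega(p,p')=\omega(Pp,Pp')+\omega((1-P)p,(1-P)p')+2\,\omega(P(1-P)p,p')=0.$$

By (14) and separatedness, $\Gamma_O$ contains $\Gamma(S_K)$, $P\Gamma(H)$ and $(1-P)\Gamma(A)$. So any $p\in\Gamma_O^\omega$ satisfies $p\in\Sigma_K$, $Pp\in\Gamma(H)^\omega=\Gamma(H)$ and $(1-P)p\in\Gamma(A)$. Therefore $\Gamma_O^\omega=\Gamma_O$.

If $(0,f)\in\Gamma_O$, then $\chi_Of=(1-\chi_O)f=0$. Hence $\Gamma_O$ is the graph of a self-adjoint operator $H_O$, which is real. It has compact resolvent, because $u=\chi_Ou+(1-\chi_O)u$ splits $D(H_O)$ boundedly into $D(H)+D(A)$.

*Step 2: finitely many components.* Let $O_1,O_2,\dots$ be the components of $K_\epsilon$, and put $U_j=O_j\cap K_\delta$. If $v\in D(A)$ vanishes on $U_j$, then $\chi_{O_j}v\in D(S_K)$, so $H_{O_j}v=Av$. By Lemma 8(1),
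$$A+W_{j,n}\to H_{O_j}$$
for some real self-adjoint finite-rank $W_{j,n}$ with range in $L^2(U_j)$. By Proposition 7, $W_{j,n}\in\mathcal L(O_j)\subset\mathcal L(K_\epsilon)$.

Fix $m$ and put $O^m=O_1\cup\dots\cup O_m$. Then $H_n:=A+\sum_{j\le m}W_{j,n}\in\mathcal C(K_\epsilon)$. We claim that $H_n\to H_{O^m}$.

Let $p_n\in\Gamma(H_n)$ converge weakly to $p$. All these pairs lie in $\Sigma_F$ with $F=\overline{K_\delta}$, and the $P_{O_j}$ are bounded on $\Sigma_F$. Since $\chi_{O_j}$ equals $1$ on $U_j$ and $0$ on the other $U_i$,
$$P_{O_j}p_n\in\Gamma(A+W_{j,n})\quad(j\le m),\qquad(1-P_{O^m})p_n\in\Gamma(A).$$
These $m+1$ pairs sum to $p_n$. By Lemma 1 their first components converge in norm, and
$$P_{O_j}p\in\Gamma_{O_j},\qquad(1-P_{O^m})p\in\Gamma(A).$$
In particular $p\in\Sigma_K$ and $P_{O_j}^2p\in\Gamma(H)$. By (14), $P_{O_j}p\in\Gamma(H)$. Thus $p\in\Gamma_{O^m}$, and Lemma 1 proves the claim. So $H_{O^m}\in\mathcal C(K_\epsilon)$.

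*Step 3: all components.* We show that $H_{O^m}\to H$. If there are only finitely many components, set $O^m=K_\epsilon$ for large $m$.

Let $p_m\in\Gamma_{O^m}$ converge weakly to $p$. The pairs $P_{O^m}p_m=1_{O^m}\hat\zeta p_m$ lie in $\Gamma(H)$ and converge weakly to $\hat\zeta p$. The pairs $p_m-P_{O^m}p_m$ lie in $\Gamma(A)$. Since $H$ and $A$ have compact resolvent, the first component of $p_m$ converges in norm. Moreover $\hat\zeta p\in\Gamma(H)$, and $(1-\hat\zeta)p\in\Gamma(S_K)$ by Lemma 2. So $p\in\Gamma(H)$.

Lemma 1 gives $H_{O^m}\to H$, and hence $H\in\mathcal C(K_\epsilon)$. Theorem A is proved. ∎

### Proof of the Corollary

Suppose every $K_\epsilon$ is connected. Then each $\chi\in\mathcal M_K$ is a constant plus a function vanishing near $K$. By Lemma 2, every self-adjoint extension of $S_K$ is $K$-separated.

(1) Take $K=\partial\Omega$. By mollification, $S_K$ and $-\Delta|_{C_c^\infty(\Omega)}$ have the same closure. The $\epsilon$-neighbourhood of $\mathbb R^d\setminus\Omega$ and the set $\Omega$ are connected open sets that cover $\mathbb R^d$. By the Mayer–Vietoris sequence, their intersection $K_\epsilon$ is connected.

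(2) Take $K=\overline\Omega$. Then $K_\epsilon=\Omega$ and $D(S_K)=\{0\}$.

(3) By (2), $S^\circ$ extends $S_{\mathsf V}$. So the first assertion is Theorem A with $K=\mathsf V$.

For the second, suppose some subsequence of the approximants has boundedly many centres. Along a further subsequence the centres tend to a finite set $K$, which we enlarge to contain $\mathsf V$. By Theorem A, $H$ is $K$-separated. Every $\chi\in\mathcal M_{\mathsf V}$ is the sum of an element of $\mathcal M_K$ and a function vanishing near $\mathsf V$. By Lemma 2, $H$ is $\mathsf V$-separated. ∎

## 6. Proof of Theorem B

Fix an angle $\omega\in(\pi,2\pi)$. Put $\beta=\pi/\omega$ and $D=\{\frac12<r<2,\ 0<\theta<\omega\}$. Let $\mathcal H$ be the space of $u\in H^2(D)$ that vanish on the two straight sides. For the point $y$ with polar coordinates $(1,\theta)$ put
$$m(y)=\sin\beta\theta\,\sqrt{1+|\log\sin\beta\theta|}.$$

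**Lemma 10.** *With a constant $C$ depending only on $\omega$:*

1. *$|u(y)|\le C\,m(y)\,\|\nabla^2u\|_{L^2(D)}$ for all $u\in\mathcal H$.*
2. *There is $\varphi\in\mathcal H$, vanishing near the two arcs, with $\varphi(y)=1$ and $\|\nabla^2\varphi\|_{L^2(D)}\le C/m(y)$.*

*Proof.* The straight sides are not collinear, so $\mathcal H$ contains no non-zero affine function. By Rellich's theorem, $\|u\|_{H^2(D)}\le C\|\nabla^2u\|$ on $\mathcal H$. If $y$ stays in a compact subset of $D$, then (1) is the Sobolev embedding, and (2) holds with a translated bump function.

Otherwise $y$ is at a small distance $\delta\asymp\sin\beta\theta$ from one side, and $m(y)\asymp\delta|\log\delta|^{1/2}$. Choose Cartesian coordinates in which this side lies on $\{x_2=0\}$ and $y=(0,\delta)$.

For (1), write $u(y)=\int_0^\delta\partial_2u(0,s)\,ds$ and extend $\partial_2u$ boundedly to $H^1(\mathbb R^2)$. The kernel of $(1-\Delta)^{-1}$ in $\mathbb R^2$ has a logarithmic singularity. So the squared $H^{-1}(\mathbb R^2)$ norm of length measure on the segment of integration is at most
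$$C\int_0^\delta\!\!\int_0^\delta\big|\log|s-s'|\big|\,ds\,ds'\le C\delta^2|\log\delta|.$$
This proves (1).

For (2), let $\varphi_0(x)=-\eta(x)\,x_2\log(|x|^2+\delta^2)$. Here $\eta$ is a fixed cutoff, equal to $1$ near $0$ and supported in a small disc in which $D$ coincides with $\{x_2>0\}$. Then $|\nabla^2\varphi_0|\le C(|x|^2+\delta^2)^{-1/2}$, so $\|\nabla^2\varphi_0\|\le C|\log\delta|^{1/2}$. Also $\varphi_0(y)\ge\delta|\log\delta|$. Take $\varphi=\varphi_0/\varphi_0(y)$. ∎

Choose $r_0$ so small that, at each vertex, $\Omega$ is a sector and the cutoff in $s_k$ equals $1$ for $r\le2r_0$.

**Upper bound.** By (2), $(\tau_Yu-\tau u)_k=u_\circ(y_k)/s_k(y_k)$. Apply Lemma 10(1) to $u_\circ(r_k\,\cdot)$. Its Hessian has $L^2(D)$ norm at most $r_k\|u_\circ\|_{H^2(\Omega)}$. Since $s_k(y_k)=\pi^{-1/2}r_k^{\beta_k}\sin\beta_k\theta_k$, we get
$$|(\tau_Yu-\tau u)_k|\le C\varepsilon_k\|Au\|.$$

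The right side of (3) depends on $\tau'$ only through $\Pi\tau'$. It is a Lipschitz function of $(\Pi\tau',\Theta)$ near the value corresponding to $H$, because the matrix inverted in (3) is invertible there. This proves the upper bound when $\varepsilon(Y)$ is small. Otherwise it follows from $\mathsf d\le2$.

**The approximants of [12].** As the proof of [12, Theorem 3.6] shows, these are the operators
$$H\big(\tau_Y,\Pi,\Theta-\Pi(\Lambda^Y-\Lambda^0)\Pi\big).$$
Here the matrix $\Lambda^Y$ has zero diagonal and off-diagonal entries $G(y_j,y_k)/(s_j(y_j)s_k(y_k))$, and $\Lambda^0$ is its limit at the vertices.

For $j\ne k$, $G$ is bounded on the product of the two sectors of radius $2r_0$. It is harmonic in each variable and vanishes on the straight sides. Hence
$$G(y_j,y_k)=\sum_{p,q\ge1}c_{pq}\Big(\frac{r_j}{2r_0}\Big)^{p\beta_j}\Big(\frac{r_k}{2r_0}\Big)^{q\beta_k}\sin(p\beta_j\theta_j)\sin(q\beta_k\theta_k)$$
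with bounded coefficients $c_{pq}$. Using $|\sin pt|\le p\sin t$ on $(0,\pi)$, and then $\beta_j,\beta_k>\frac12$, we obtain
$$|\Lambda^Y_{jk}-\Lambda^0_{jk}|\le C(r_j^{\beta_j}+r_k^{\beta_k})\le C(\varepsilon_j+\varepsilon_k).$$
Only indices with $\Pi e_j\neq0$ and $\Pi e_k\ne0$ contribute. The same Lipschitz estimate therefore gives the upper bound.

**Lower bound.** Fix $k$ with $\Pi e_k\ne0$. Rescale the function in Lemma 10(2), multiply it by $s_k(y_k)$, and extend it by zero. This gives $\varphi_k\in H^2\cap H^1_0(\Omega)$, supported in the $k$-th sector, with
$$\varphi_k(y_k)=s_k(y_k),\qquad\|A\varphi_k\|\le C/\varepsilon_k.$$
The function $u=s_k-\varphi_k\in D(A)$ vanishes on $Y$ and satisfies
$$\tau u=e_k,\qquad\|(A+i)u\|\le C(1+\varepsilon_k^{-1}).$$

For every point interaction $H'$ with centres $Y$ we have $(H'+i)^{-1}(A+i)u=u$. On the other hand, (3) with $\tau'=\tau$ gives
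$$(H+i)^{-1}(A+i)u=u+h_k,\qquad h_k=\mathcal G_i\Pi(\Theta+i\Pi\mathcal G_0^*\mathcal G_i\Pi)^{-1}\Pi e_k.$$
The vector $h_k$ does not depend on $Y$. It is non-zero because $\mathcal G_i$ is injective. Hence
$$\mathsf d(H',H)\ge\frac{\|h_k\|}{C(1+\varepsilon_k^{-1})}\ge c\min\{1,\varepsilon_k\}.$$
Taking the maximum over $k$ completes the proof. ∎
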